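\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\RK}{\mathbf{R}^{\mathrm{K}}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{Kashaev Matrix for Simple Lie Algebras via Quantum Dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra and every root of unity, we give a braiding matrix as an explicit product of cyclic quantum dilogarithms. It satisfies the Yang--Baxter equation with holonomy, with no phase factor. For every complex color, it has a finite limit on a degenerate locus, and the limit is a constant solution of the braid relation. At the Steinberg color, this solution is gauge-equivalent to the Drinfeld--Jimbo $R$-matrix. For $\mathfrak{sl}_2$ this is the reduction to the Kashaev matrix found by Hikami and Inoue.
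\end{abstract}

\maketitle

\section{Introduction}

The Kashaev invariant of a knot $K$ is expected to grow at a rate given by the volume when $K$ is hyperbolic~\cite{Ka97}. It is a special value of the colored Jones polynomial~\cite{MM},
\begin{equation}
\langle K\rangle_N=J_N(K;e^{2\pi\sqrt{-1}/N}).
\end{equation}
Behind this equality lies a gauge equivalence between two solutions of the braid relation
\begin{equation}\label{braid}
(\bR\otimes1)(1\otimes\bR)(\bR\otimes1)=(1\otimes\bR)(\bR\otimes1)(1\otimes\bR).
\end{equation}
One is the $R$-matrix of the $N$-dimensional (Steinberg) module of quantum $\mathfrak{sl}_2$. The other is Kashaev's matrix~\cite{Ka95}, which is made of four cyclic quantum dilogarithms. The first has a counterpart for every simple Lie algebra $\mathfrak g$. The second is the one in which hyperbolic geometry is visible.

Hikami and Inoue~\cite{HI} explained the origin of Kashaev's matrix by quantum cluster algebra. They wrote a half Dehn twist as a product of four quantum dilogarithms, essentially the operator of Faddeev~\cite{Fa}. They let $q$ tend to a root of unity, and recovered Kashaev's matrix in a further degenerate limit, up to a gauge and a constant. The rank one theory has since been developed much further. Building on the holonomy braidings of~\cite{Re,KR,BGPR}, McPhail-Snyder and Reshetikhin~\cite{MR} factorized the holonomy $R$-matrix of $\mathfrak{sl}_2$ into four cyclic dilogarithms, proved its Yang--Baxter equation, and computed its degenerate limit. See also~\cite{BB,Mc}.

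In higher rank, the factorization of the $R$-matrix into quantum dilogarithms is known at generic $q$, by Schrader and Shapiro~\cite{SS} for $\mathfrak{sl}_n$ and by Ip~\cite{Ip} in general (see also~\cite{GS}). At roots of unity, Ip and Yamazaki~\cite{IY} derived cyclic dilogarithm identities from periods of mutations, and the phases in such identities are known to be delicate~\cite{Is}. The passage to a constant solution is a separate problem, because it takes place where individual factors become singular. To our knowledge it has been carried out only for $\mathfrak{sl}_2$.

In this article we carry it out for every $\mathfrak g$ and every primitive $N$-th root of unity $\omega$, with $N\ge2$ arbitrary. We define a matrix $\bR(\kappa)$ as a product of cyclic dilogarithms, and prove the following.
\begin{itemize}
\item It satisfies the Yang--Baxter equation with holonomy exactly (Theorem~\ref{thm1}).
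\item For every complex color it extends to the degenerate locus, and there gives a constant solution $\RK$ of~\eqref{braid}. For integral colors, all the radicals in $\bR(\kappa)$ cancel on a subspace containing this locus, and no constant is left undetermined (Theorem~\ref{thm2}(a),(b)).
\item At the Steinberg color, $\RK$ is gauge-equivalent to the Drinfeld--Jimbo $R$-matrix. For any color, it gives the same braid group representations as the dual baby Verma module (Theorem~\ref{thm2}(c),(d)).
\end{itemize}
Our factorization is uniform in $\mathfrak g$, but it is not the shortest one. We do not obtain a one-term formula for the entries of $\RK$ in higher rank, and we prove nothing about their growth as $N\to\infty$.

In Section~\ref{sec:generic} we construct the braiding operator at generic $q$, in a form suited to specialization. Section~\ref{sec:root} treats roots of unity and contains the two theorems. The proofs of the auxiliary propositions are collected in the appendices.

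\section{Braiding Operator at Generic $q$}\label{sec:generic}

\subsection{Quantum Torus}

Let $\alpha_i$ be the simple roots of $\mathfrak g$, with $(\alpha_i,\alpha_i)=2d_i$ and $d_i=1$ for short roots. Define a bilinear form on the root lattice by
\begin{equation}
\langle\alpha_i,\alpha_j\rangle=
\begin{cases}(\alpha_i,\alpha_j),&i<j,\\ d_i,&i=j,\\ 0,&i>j.\end{cases}
\end{equation}
Then $\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu)$, and $d_i$ divides $\langle\alpha_i,\mu\rangle$ and $\langle\mu,\alpha_i\rangle$. This divisibility is what allows us to treat all $N$ at once. We put
\[
q_i=q^{d_i},\qquad q_{ij}=q^{\langle\alpha_i,\alpha_j\rangle},\qquad \Psi_i(y)=\frac1{(y;q_i)_\infty}.
\]
Our $q$ is the $q^2$ of~\cite{HI}. We drop the subscript of $\Psi$ when it is clear.

A sequence $u_1,u_2,\dots$ with labels $j_1,j_2,\dots$ is called a \emph{chain} if
\begin{equation}\label{chain}
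u_mu_k=q_{j_kj_m}u_ku_m\qquad(k<m),
\end{equation}
and a \emph{dual chain} if this holds with $q_{j_mj_k}$ instead. We write $u[j]=\sum_{j_k=j}u_k$. Products are taken in increasing order of the index, and in lexicographic order for pairs of indices.

Fix a reduced word $(i_1,\dots,i_\ell)$ for the longest element of the Weyl group. Let $T$ be the quantum torus over $\CC(q)$ generated by a chain $X_1,\dots,X_\ell$ with labels $i_1,\dots,i_\ell$. It is graded by $|X_k|=\alpha_{i_k}$, and $\deg$ denotes the grading operator. In the $\nu$-th factor of a tensor power of $T$, we give $X_k$ the \emph{height} $\nu\ell-k$. A hat denotes the completion in the direction of increasing height. We set
\begin{equation}\label{xi}
x_j=X[j],\quad \bar x_j=\sum_{i_k=j}X_k^{-1},\quad
\Xi=\prod_{\substack{k<m\\ i_k=i_m}}\Psi_{i_k}(-X_kX_m^{-1}),\quad
\xi_j=\Xi^{-1}\bar x_j\,\Xi .
\end{equation}

\begin{proposition}\label{prop:heis}
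The $\xi_j$ are Laurent polynomials, and
\begin{equation}\label{heis}
\xi_jx_i-q_{ji}\,x_i\xi_j=\delta_{ij}(1-q_j).
\end{equation}
\end{proposition}

See Appendix~\ref{app:heis} for the proof. The $x_j$ are the images of the Chevalley generators under Feigin's homomorphism~\cite{Be}. The passage from $x_j$ to $\xi_j$ is a form of the quantum twist map~\cite{BeRu,KO}.

Let $L_a$ and $R_a$ be left and right multiplication by $a$, and let $Z_k$ be the automorphism $X_m\mapsto q_{i_k}^{\delta_{km}}X_m$. The $L_{X_k}$ and $Z_k$ generate a quantum torus $\cW$ of operators on $T$, in which $Z_k$ has height zero. A \emph{color} is a family $z=(z_j)$ of nonzero numbers. We define elements of $\cW$ by
\begin{equation}\label{EF}
\begin{aligned}
A_j&=q^{-\langle\alpha_j,\deg\rangle},& E_j&=q_j\,(R_{\xi_j}-L_{\xi_j}A_j),\\
B_j&=z_j\,q^{\langle\deg,\alpha_j\rangle},& F_j&=L_{x_j}-R_{x_j}B_j .
\end{aligned}
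\end{equation}
With $c=q_{ji}^{-1}\xi_jx_i-x_i\xi_j$, one has $[E_j,F_i]=q_j(R_cB_i-L_cA_j)$. Hence \eqref{heis} gives
\begin{equation}\label{rel}
\begin{gathered}
A_iE_j=q_{ij}E_jA_i,\qquad B_iE_j=q_{ji}^{-1}E_jB_i,\\
A_iF_j=q_{ij}^{-1}F_jA_i,\qquad B_iF_j=q_{ji}F_jB_i,\\
[E_i,F_j]=\delta_{ij}(1-q_i)(B_i-A_i),
\end{gathered}
\end{equation}
and the $A_i$, $B_j$ commute among themselves.

\subsection{Braiding Operator}

Consider two sequences of $2\ell$ monomials of $\cW$, in which a term involving $X_k$ has the label $i_k$:
\begin{align*}
M&=\bigl(L_{X_1},\dots,L_{X_\ell},\,-R_{X_\ell}B_{i_\ell},\dots,-R_{X_1}B_{i_1}\bigr),\\
P&=\bigl(q_{i_\ell}R_{X_\ell}^{-1},\dots,q_{i_1}R_{X_1}^{-1},\,
-q_{i_1}L_{X_1}^{-1}A_{i_1},\dots,-q_{i_\ell}L_{X_\ell}^{-1}A_{i_\ell}\bigr).
\end{align*}
By~\eqref{chain}, $M$ is a chain and $P$ is a dual chain. With $G=L_\Xi^{-1}R_\Xi$, we have $M[j]=F_j$ and $G\,P[j]\,G^{-1}=E_j$. Each tensor factor below may carry its own color. We define
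\begin{equation}\label{Rdef}
\cR=\Theta\,\cK,\qquad
\Theta=(G\otimes1)\prod_{(m,k)}\Psi(P_m\otimes M_k)\,(G^{-1}\otimes1).
\end{equation}
The product runs over the pairs with equal labels, and
\[
\cK(a\otimes b)=z^{-|a|}q^{-\langle|b|,|a|\rangle}a\otimes b ,
\]
where $z$ is the color of the second factor and $z^{\alpha_j}=z_j$.

Expanding $G$, we have
\begin{equation}\label{word}
\Theta=\Psi(y_1)^{s_1}\cdots\Psi(y_p)^{s_p},\qquad s_a=\pm1 .
\end{equation}
Here $p=\sum_i(6n_i^2-2n_i)$ if the letter $i$ occurs $n_i$ times in the reduced word. Each $y_a$ is a monomial of positive height in $\cW^{\otimes2}$. If its label is $i$, then for every monomial $w$,
\begin{equation}\label{ca}
y_aw=q_i^{c_a(w)}wy_a,\qquad c_a(w)\in\mathbb Z,
\end{equation}
and $c_a(w)=\pm1$ when $w$ is a suitable $Z_k$ in one of the two factors.

\begin{proposition}\label{prop:ybe}
Put $\Delta E_j=E_j\otimes A_j+1\otimes E_j$ and $\Delta F_j=F_j\otimes1+B_j\otimes F_j$. Then $\cR\,\Delta^{\mathrm{op}}(u)=\Delta(u)\,\cR$ for $u=E_j,F_j$, and
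\begin{equation}\label{ybe}
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:ybe}. This is a variant of the results of~\cite{SS,Ip}, and the idea of factorizing along a chain comes from~\cite{Be,Ip}. By Lemma~\ref{lem:grid} we also have
\begin{equation}\label{twoforms}
\Theta=\prod_{k}\Psi(E_{j_k}\otimes M_k)=\prod_m\Psi(GP_mG^{-1}\otimes F_{j'_m}),
\end{equation}
where $j_k$ and $j'_m$ are the labels of $M$ and $P$.

\subsection{Quantum Group}\label{sec:qg}

The relations~\eqref{rel} are those of the quantum group, up to a diagonal twist. Put $v=q^{1/2}$, $\varsigma(\mu,\nu)=\langle\mu,\nu\rangle-\langle\nu,\mu\rangle$ and $S_j=q^{-\varsigma(\alpha_j,\deg)/4}$. Let $\mathsf E_j,\mathsf F_j,\mathsf K_j$ be the Drinfeld--Jimbo generators acting on a module with highest weight $\lambda$, graded by $\deg=\lambda-\text{weight}$. Then~\eqref{rel} holds for
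\begin{equation}\label{rescale}
E_j=(1-q_j)\mathsf E_jS_j,\qquad
F_j=(v^{-d_j}-v^{d_j})v^{-(\alpha_j,\lambda)}\mathsf F_jS_j,\qquad
z_j=q^{-(\alpha_j,\lambda)} .
\end{equation}

Let $\cA_q\subset T$ be the subalgebra generated by the $x_j$, and let $\ct$ denote the constant term. By~\eqref{EF} and~\eqref{heis}, we have $E_jx_i=-\delta_{ij}(1-q_j)$ and $E_j(ab)=aE_j(b)+E_j(a)A_j(b)$. So $E_j$ and $F_j$ preserve $\cA_q$. The divided powers $E_j^{(n)}=E_j^n/(q_j;q_j)_n$ satisfy
\begin{equation}\label{leibniz}
E_j^{(n)}(ab)=\sum_{r+s=n}E_j^{(r)}(a)\;E_j^{(s)}A_j^r(b).
\end{equation}
For $a\in\cA_q$ we have the Taylor formula
\begin{equation}\label{taylor}
a=(\ct\otimes1)\,\Gamma^{-1}(a\otimes1),\qquad \Gamma=\prod_{k=1}^\ell\Psi(E_{i_k}\otimes X_k).
\end{equation}
Indeed, Lemma~\ref{lem:comm} with $z=0$ shows that the right-hand side commutes with left multiplication by $x_j$, and it is $1$ for $a=1$.

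The pairing $\ct(E_{j_1}\cdots E_{j_n}x_{k_1}\cdots x_{k_n})$ is Lusztig's form~\cite[Ch.~1]{Lu}, up to the twist. By~\eqref{taylor} it is nondegenerate on $\cA_q$. Thus $\cA_q$ is the graded dual of $U_v^+(\mathfrak g)$, that is, the dual Verma module. In particular, its character is $\prod_{\beta>0}(1-e^\beta)^{-1}$.

The two expressions in~\eqref{twoforms} show that $\Theta$ preserves $\cA_q\otimes\cA_q$, and that $\Theta-1$ is locally nilpotent there. Let the colors be equal, and let $\tau$ be the flip. Then
\[
\check\cR=\cR\,\tau
\]
is an invertible solution of~\eqref{braid} on $\cA_q\otimes\cA_q$. It is the usual one:
\begin{equation}\label{DJ}
\check\cR=J\,\check\cR^{\mathrm{DJ}}J^{-1},\qquad
J(a\otimes b)=q^{\varsigma(|a|,|b|)/4-(\lambda,|b|)/2}\,a\otimes b,
\end{equation}
where $\check\cR^{\mathrm{DJ}}$ is the Drinfeld--Jimbo braiding, normalized to fix $1\otimes1$. To see this, note that $J^{-1}\check\cR J$ commutes with $\mathsf F_j\otimes1+\mathsf K_j^{-1}\otimes\mathsf F_j$ and sends $b\otimes1$ to $v^{(\lambda,|b|)}1\otimes b$. These properties characterize $\check\cR^{\mathrm{DJ}}$ for generic $\lambda$, and \eqref{DJ} follows for all $\lambda$ by continuity. The diagonal operator $\prod_{r<s}J_{rs}$ identifies the two braid group representations.

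\section{Braiding Matrix at Root of Unity}\label{sec:root}

\subsection{Cyclic Representation}

Let $N_i$ be the order of $\omega_i=\omega^{d_i}$, and put $N_\beta=N_i$ when the root $\beta$ has the length of $\alpha_i$. A subscript $\omega$ denotes specialization at $q=\omega$. The elements $t_k=X_k^{N_{i_k}}$ are central in $T_\omega$, and multiplication by them commutes with $\cW_\omega$. We set
\[
V=T_\omega/(t_1-1,\dots,t_\ell-1),\qquad \dim V=\prod_{\beta>0}N_\beta .
\]
The operators $L_{X_k}$ and $Z_k$ induce shift matrices $\mathbf L_k$ and clock matrices $\mathbf Z_k$ on $V$. For $\kappa\in(\CC^\times)^{2\ell}$, an irreducible representation of $\cW_\omega$ is given by
\[
\pi_\kappa(L_{X_k})=\kappa_k\mathbf L_k,\qquad \pi_\kappa(Z_k)=\kappa_{\ell+k}\mathbf Z_k .
\]
For a monomial $w$ we write $\pi_\kappa(w)=\kappa^w\pi_1(w)$. The same notation is used for tensor products, with $\kappa=(\kappa^{(1)},\kappa^{(2)},\dots)$.

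The cyclic dilogarithm is the finite part of $\Psi_i$ at $q=\omega$~\cite{BR},
\begin{equation}\label{cyclic}
\varphi_i(y)=\exp\sum_{N_i\nmid n}\frac{y^n}{n(1-\omega_i^n)}
=(1-y^{N_i})^{-\frac{N_i-1}{2N_i}}\prod_{k=1}^{N_i-1}(1-\omega_i^ky)^{\frac k{N_i}} .
\end{equation}
Starting from $\kappa(0)=\kappa=(\kappa^{(1)},\kappa^{(2)})$, we define recursively
\begin{equation}\label{flow}
\mathbf y_a=\pi_{\kappa(a-1)}(y_a),\qquad
\kappa(a)^w=\kappa(a-1)^w\,\bigl(1-\mathbf y_a^{N_i}\bigr)^{s_ac_a(w)/N_i},
\end{equation}
where $i$ is the label of $y_a$. The matrix $\mathbf y_a^{N_i}$ is a scalar by~\eqref{ca}. Let $\bK$ be the diagonal matrix $a\otimes b\mapsto\omega^{-\langle|b|,|a|\rangle}a\otimes b$ on $V\otimes V$. Our braiding matrix is
\begin{equation}\label{Rmat}
\bR(\kappa)=\varphi(\mathbf y_1)^{s_1}\cdots\varphi(\mathbf y_p)^{s_p}\,\bK .
\end{equation}
Conjugation by $\cK$ fixes the $Z_k$, and sends $L_{X_k}\otimes1$ to $L_{X_k}\otimes B_{i_k}^{-1}$ and $1\otimes L_{X_k}$ to $A_{i_k}\otimes L_{X_k}$. We can therefore define a point $\sR(\kappa)$, obtained from $\kappa(p)$ by a monomial map, by
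\[
\pi_{\kappa(p)}(\cK w\cK^{-1})=\bK\,\pi_{\sR(\kappa)}(w)\,\bK^{-1}.
\]

Both $\bR$ and $\sR$ are algebraic functions of $\kappa$. To fix their branches, take $\kappa_k^{(\nu)}$ to be a constant times $\varepsilon^{\nu\ell-k}$ for $k\le\ell$, and a constant for $k>\ell$. For small $\varepsilon$ we call such a point \emph{small}. There $\mathbf y_a=O(\varepsilon)$, and \eqref{flow} and \eqref{Rmat} are given by convergent power series. A \emph{branch} is an analytic continuation from a small point, along any path on which all the scalars $\mathbf y_a^{N_i}$ involved differ from $1$.

\begin{theorem}\label{thm1}
For any three colors, and on every branch, we have $\sR_{23}\sR_{13}\sR_{12}=\sR_{12}\sR_{13}\sR_{23}$ and
\begin{multline}\label{holo}
\bR_{12}(\kappa)\,\bR_{13}(\sR_{12}\kappa)\,\bR_{23}(\sR_{13}\sR_{12}\kappa)\\
=\bR_{23}(\kappa)\,\bR_{13}(\sR_{23}\kappa)\,\bR_{12}(\sR_{13}\sR_{23}\kappa).
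\end{multline}
\end{theorem}

\begin{proof}
It is enough to treat small points. By~\eqref{conj}, conjugation by $\Psi(y_a)$ is regular at $q=\omega$. Applying~\eqref{conjroot} to each factor, we get an identity of series in $\varepsilon$,
\begin{equation}\label{inter}
\pi_\kappa(\cR w\cR^{-1})=\bR(\kappa)\,\pi_{\sR(\kappa)}(w)\,\bR(\kappa)^{-1}.
\end{equation}
Let $\mathbf S'$ and $\mathbf S''$ be the two sides of~\eqref{holo}, and let $\kappa'$ and $\kappa''$ be the corresponding final parameters. By~\eqref{ybe} and~\eqref{inter},
\[
\mathbf S'\,\pi_{\kappa'}(w)\,\mathbf S'^{-1}=\mathbf S''\,\pi_{\kappa''}(w)\,\mathbf S''^{-1}
\qquad(w\in\cW_\omega^{\otimes3}).
\]
Comparing $N$-th powers of the generators, we see that the coordinates of $\kappa'$ and $\kappa''$ differ by roots of unity. Their ratios are $1+O(\varepsilon)$, because the operators $\cK_{rs}$ commute. So $\kappa'=\kappa''$, and $\mathbf S'=c\,\mathbf S''$ for a scalar $c$ by Schur's lemma.

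The matrix $\mathbf y_a$ is conjugate to $\omega_i\mathbf y_a$, by the remark after~\eqref{ca}. So $\operatorname{tr}\mathbf y_a^n=0$ unless $N_i\mid n$, and~\eqref{cyclic} gives
\begin{equation}\label{det}
\det\varphi(\mathbf y_a)=1 .
\end{equation}
Hence $c$ is a root of unity. Both sides of~\eqref{holo} tend to $\bK_{12}\bK_{13}\bK_{23}$ as $\varepsilon\to0$, and therefore $c=1$.
\end{proof}

Fixing the phase by determinants is a familiar device in rank one; see~\cite{MR,Mc}.

\subsection{Frobenius Center}

From now on we take $\kappa_{\ell+k}=1$ in each factor, and regard $\kappa^{(\nu)}$ as a point of $(\CC^\times)^\ell$. For such a point $\kappa$, the algebra map
\[
\ev_\kappa:T_\omega\to V,\qquad X_k\mapsto\kappa_kX_k,
\]
satisfies $\ev_\kappa w=\pi_\kappa(w)\ev_\kappa$ for $w\in\cW_\omega$.

The vectors $N_\beta\beta$ form a root system, either of the type of $\mathfrak g$ or of the dual type. Let $U$ be the unipotent group belonging to its positive roots, and let $e_j$ be the Chevalley generators of its Lie algebra $\mathfrak n$. They act on $\CC[U]$ by $(\exp(se_j)f)(g)=f(\exp(-se_j)g)$. The map
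\[
g(t)=\exp(t_1e_{i_1})\cdots\exp(t_\ell e_{i_\ell})
\]
is an open embedding $(\CC^\times)^\ell\to U$~\cite[Theorem~1.2]{FZ}. It identifies $\CC[U]$ with a subalgebra $C_0$ of $C=\CC[t_1^{\pm1},\dots,t_\ell^{\pm1}]$. We write $g_\kappa$ for $g(t)$ at $t_k=\kappa_k^{N_{i_k}}$, and $\mathfrak m_g\subset C_0$ for the maximal ideal of $g\in U$.

Let $\Lambda$ be the local ring of $\CC[q]$ at $q=\omega$, and let $T_\Lambda$ be the $\Lambda$-span of the monomials of $T$. We denote by $\cA_\omega\subset T_\omega$ the specialization of $\cA_\Lambda=\cA_q\cap T_\Lambda$. For $z_j=q_j^{1-N_j}$, the vector $1\in\cA_q$ generates the irreducible module whose highest weight satisfies $(\lambda,\alpha_j^\vee)=N_j-1$. We intersect this module with $T_\Lambda$ and specialize. The result is the \emph{Steinberg module} $\St\subset\cA_\omega$.

\begin{proposition}\label{prop:frob}\leavevmode
\begin{enumerate}
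\item[(i)] The operators $E_j^{(n)}$ preserve $T_\Lambda$, and $\cR$ preserves the completion of $T_\Lambda^{\otimes2}$. Hence they act on $\cA_\omega$ and on $\cA_\omega^{\otimes2}$ respectively.
\item[(ii)] We have $C_0\subset\cA_\omega$. On $C_0$, the operator $E_j^{(n)}$ acts as $e_j^m/m!$ if $n=mN_j$, and as zero if $N_j\nmid n$. The operator $D_j=E_j^{(N_j)}$ satisfies $D_j(fa)=D_j(f)a+fD_j(a)$ for $f\in C$ and $a\in T_\omega$.
\item[(iii)] The multiplication maps $C_0\otimes\St\to\cA_\omega$ and $C\otimes\St\to T_\omega$ are bijective.
\end{enumerate}
\end{proposition}

See Appendix~\ref{app:frob}. Part (ii) is the dual form of Lusztig's Frobenius homomorphism~\cite[Ch.~35]{Lu}; we include a proof that covers small $N$ as well. Part (iii) is a quantum analogue of a theorem of Andersen and Haboush~\cite{An,Ha}. It shows that, for every $\kappa$, the map $\ev_\kappa$ induces isomorphisms
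\begin{equation}\label{fiber}
\St\;\cong\;\cA_\omega/\mathfrak m_{g_\kappa}\cA_\omega\;\cong\;V .
\end{equation}
The fiber $\mathcal B=\cA_\omega/\mathfrak m_1\cA_\omega$ over the identity of $U$ is the dual baby Verma module.

\subsection{Kashaev Matrix}

The degenerate locus is the diagonal $\kappa^{(1)}=\kappa^{(2)}$. There the product~\eqref{Rmat} need not make sense factor by factor. For $\mathfrak{sl}_2$, for instance, we have $\mathbf y_1^N=1$.

\begin{theorem}\label{thm2}
Give all the tensor factors the same color $z$, and fix $\kappa\in(\CC^\times)^\ell$.
\begin{enumerate}
\item[(a)] The operator $\check\cR$ on $\cA_\omega^{\otimes2}$ descends through $\ev_\kappa\otimes\ev_\kappa$ to an invertible matrix $\RK$ on $V\otimes V$, which satisfies~\eqref{braid}. Every branch of $\bR(\kappa^{(1)},\kappa^{(2)})$ extends holomorphically to the point $(\kappa,\kappa)$, and
\begin{equation}\label{limit}
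\bR(\kappa,\kappa)\,(\mathbf D\otimes1)\,\tau=c\,\RK .
\end{equation}
Here $c\ne0$ is a scalar and $\mathbf D$ is a product of clock matrices, both determined by the branch.
\item[(b)] If $z_j^{N_j}=1$ for all $j$, then $\bR(\kappa^{(1)},\kappa^{(2)})$ is a Laurent polynomial, and \eqref{limit} holds with $c=1$ and $\mathbf D=z^{-\deg}$.
\item[(c)] If $z_j=\omega_j$ for all $j$, then the isomorphism $\mathbf G=\ev_\kappa|_{\St}$ satisfies
\[
\RK=(\mathbf G\otimes\mathbf G)\,J\,\check\cR^{\mathrm{DJ}}\big|_{\St\otimes\St}\,J^{-1}(\mathbf G\otimes\mathbf G)^{-1}.
\]
\item[(d)] For any $z$, the operator $\check\cR$ also descends to $\mathcal B\otimes\mathcal B$, and the representations of the braid group $B_n$ on $V^{\otimes n}$ and $\mathcal B^{\otimes n}$ are isomorphic. Moreover, let $h$ be a character of the root lattice which is trivial on all $N_j\alpha_j$, acting through the grading. For $\mathsf b\in B_n$, the partial trace
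\[
\operatorname{tr}_{2,\dots,n}\bigl((1\otimes h^{\otimes(n-1)})\,\mathsf b\bigr)
\]
has $1$ as an eigenvector, with the same eigenvalue for $V$ and for $\mathcal B$.
\end{enumerate}
\end{theorem}

The pivotal element is proportional to such a character $h$. With this choice, the eigenvalue for $\mathcal B$ is, up to the framing factor, the state sum for the invariants of Akutsu--Deguchi--Ohtsuki type~\cite{ADO,LV}. For $\mathfrak{sl}_2$, a comparison of this kind was made in~\cite{GP}.

\begin{proof}
Write $\boldsymbol\kappa=(\kappa^{(1)},\kappa^{(2)})$ and $\boldsymbol\kappa'=\sR(\boldsymbol\kappa)$.

\emph{Step 1. Comparison of $\bR$ with $\cR$.} Let $\boldsymbol\kappa$ be small. By Proposition~\ref{prop:frob}(i), the map
\[
\Phi=\bR(\boldsymbol\kappa)^{-1}\ev_{\boldsymbol\kappa}\cR:\;T_\omega^{\otimes2}\to V^{\otimes2}((\varepsilon))
\]
is defined. By~\eqref{inter} it satisfies $\Phi w=\pi_{\boldsymbol\kappa'}(w)\Phi$. Since $\cR$ fixes $1\otimes1$, the vector $\Phi(1\otimes1)$ is nonzero, and it is fixed by $\pi_{\boldsymbol\kappa'}(Z_k)$ in both factors. The coordinates of $\boldsymbol\kappa'$ with index $\ell+k$ are therefore roots of unity. They are also $1+O(\varepsilon)$, so they equal $1$. It follows that $\Phi(1\otimes1)$ is a multiple of $1\otimes1$, and that $\Phi$ is a multiple of $\ev_{\boldsymbol\kappa'}$. Thus
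\begin{equation}\label{star}
\bR(\boldsymbol\kappa)\,\ev_{\boldsymbol\kappa'}=c(\boldsymbol\kappa)\,\ev_{\boldsymbol\kappa}\cR,
\end{equation}
where $c(\boldsymbol\kappa)\neq0$ is the eigenvalue of $\bR(\boldsymbol\kappa)$ on $1\otimes1$. On each element of $\cA_\omega^{\otimes2}$, the operator $\cR$ is a finite sum. Hence \eqref{star} holds on $\cA_\omega^{\otimes2}$ for every branch.

\emph{Step 2. The action on the center.} Let $\sigma$ be the automorphism of $U$ with $\sigma(e_j)=z_j^{-N_j}e_j$, and let $f\in C_0$. We have $\cR(1\otimes f)=1\otimes f$ and $\cK(f\otimes1)=(f\circ\sigma)\otimes1$. At $q=\omega$, for $j=i_k$, the $N_j$-th powers of $L_{X_k}$ and $-R_{X_k}B_j$ act as $t_k$ and $-z_j^{N_j}t_k$. By~\eqref{twoforms} and Proposition~\ref{prop:frob}(ii), $\Theta$ therefore acts on $C_0\otimes C$ as the translation of the first variable by $g_2\,\sigma^{-1}(g_2)^{-1}$. Here $(g_1,g_2)$ denotes a point of $U\times U$. Altogether, for $f\in C_0\otimes C_0$,
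\begin{equation}\label{quandle}
(\cR f)(g_1,g_2)=f\bigl(g_2\,\sigma(g_2^{-1}g_1),\,g_2\bigr).
\end{equation}
Applying~\eqref{star} to $f$, we find that $\sR$ lies over the map
\begin{equation}\label{classical}
(g_1,g_2)\mapsto\bigl(g_2\,\sigma(g_2^{-1}g_1),\,g_2\bigr).
\end{equation}
Applying it to $fa$, for all small $\boldsymbol\kappa$, we find $\cR(fa)=\cR(f)\cR(a)$ for $a\in\cA_\omega^{\otimes2}$.

\emph{Step 3. Proof of (a).} The map~\eqref{classical} fixes every point of the diagonal. So $\check\cR$ descends to $(\cA_\omega/\mathfrak m_g\cA_\omega)^{\otimes2}$ for every $g\in U$. The induced matrix satisfies~\eqref{braid}. It is surjective, hence invertible. By~\eqref{fiber} this defines $\RK$.

Since $g(t)$ is an open embedding, the map~\eqref{classical} is regular in the coordinates $t$ near $(g_\kappa,g_\kappa)$. Every branch of $\boldsymbol\kappa'$ consists of roots of these coordinates, and so it extends holomorphically to $(\kappa,\kappa)$. By~\eqref{star} and~\eqref{fiber},
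\begin{equation}\label{closed}
c(\boldsymbol\kappa)^{-1}\bR(\boldsymbol\kappa)=\ev_{\boldsymbol\kappa}\,\cR\,\bigl(\ev_{\boldsymbol\kappa'}|_{\St\otimes\St}\bigr)^{-1},
\end{equation}
and the right-hand side is holomorphic near $(\kappa,\kappa)$. At that point, the first component of $\boldsymbol\kappa'$ differs from $\kappa$ by $N_{i_k}$-th roots of unity. The second component is $\kappa^{(2)}$ identically, as one sees at small points. So $\ev_{\boldsymbol\kappa'}=(\mathbf D\otimes1)\ev_{\boldsymbol\kappa}$ at $(\kappa,\kappa)$, and~\eqref{closed} takes the invertible value $\RK\tau(\mathbf D\otimes1)^{-1}$. Finally $\det\bR=\det\bK$ by~\eqref{det}. Hence a power of $c$ is holomorphic and nonzero near $(\kappa,\kappa)$, and so is $c$ itself. This proves (a).

\emph{Step 4. Proof of (b) and (c).} If $z_j^{N_j}=1$, then $\sigma$ is trivial and~\eqref{classical} is the identity. At a small point we have $\boldsymbol\kappa(p)=\boldsymbol\kappa\,(1+O(\varepsilon))$, and the ratio consists of roots of unity. So $\boldsymbol\kappa(p)=\boldsymbol\kappa$, and $\boldsymbol\kappa'$ is obtained by multiplying $\kappa_k^{(1)}$ by $z_{i_k}^{-1}$. Now~\eqref{star} reads
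\[
\bR\bK^{-1}\ev_{\boldsymbol\kappa}=c\,\ev_{\boldsymbol\kappa}\Theta .
\]
Since $\Theta-1$ is locally nilpotent, $c^{-1}\bR\bK^{-1}$ is unipotent. By~\eqref{det}, $c$ is a root of unity, and $c=1+O(\varepsilon)$ gives $c=1$. The right-hand side of~\eqref{closed} is a Laurent polynomial by Proposition~\ref{prop:frob}(iii). This proves (b).

For (c), take $z_j=q_j^{1-N_j}$, which specializes to $\omega_j$. By~\eqref{DJ}, $\check\cR$ preserves $\St\otimes\St$. The claim follows from~\eqref{fiber} and the definition of $\RK$.

\emph{Step 5. Proof of (d).} Step 3 with $g=1$ gives the action on $\mathcal B\otimes\mathcal B$. The iterated coproduct of $E_j$ commutes with the action of $B_n$ on $\cA_q^{\otimes n}$. Its $N_j$-th divided power is a sum of tensor products of operators $E_j^{(r)}A_j^s$, as in~\eqref{leibniz}. It therefore specializes to a locally nilpotent operator $D_j^{[n]}$ on $\cA_\omega^{\otimes n}$ that commutes with $B_n$.

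The terms in which all $r<N_j$ lie in $\cW_\omega^{\otimes n}$, so they are $C_0^{\otimes n}$-linear. The other terms are the operators $D_j$ acting on single factors. Hence $D_j^{[n]}$ obeys the Leibniz rule with respect to the diagonal action of $e_j$ on $C_0^{\otimes n}$. So $\exp(sD_j^{[n]})$ induces a $B_n$-isomorphism from $(\cA_\omega/\mathfrak m_g\cA_\omega)^{\otimes n}$ to the same space for $\exp(se_j)g$. Composing $\ell$ such maps takes $g=1$ to $g_\kappa$.

For the last claim, restrict $\cA_\omega^{\otimes n}$ to the diagonal of $U^n$. This gives the free module $C_0\otimes\St^{\otimes n}$, on which $\mathsf b$ and $h$ act by $C_0$-linear maps of degree zero. The partial trace is then an endomorphism of degree zero of $C_0\otimes\St$. It multiplies the vector $1$ by a constant. It remains to evaluate at $g=g_\kappa$ and at $g=1$.
\end{proof}

\subsection{Examples}

For $\mathfrak{sl}_2$ we have $\ell=1$ and $G=1$. With $u=q\,X^{-1}\otimes X$, $Z'=Z\otimes1$ and $Z''=1\otimes Z$, we get Faddeev's four factors
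\[
\Theta=\Psi(u)\,\Psi(-zuZ'')\,\Psi(-uZ'^{-1})\,\Psi(zuZ'^{-1}Z'').
\]
The space $\St$ is spanned by $1,X,\dots,X^{N-1}$. In the basis of idempotents of $V=\CC[X]/(X^N-1)$, the map $\mathbf G$ at $\kappa=1$ is the discrete Fourier transform. This is the transform that relates the colored Jones $R$-matrix to Kashaev's matrix, up to elementary factors and the choice of orientation~\cite[Proposition~4.2]{MM}. Parts (a) and (c) of Theorem~\ref{thm2} thus give back the reduction of~\cite{HI}.

For $\mathfrak{sl}_3$ and the word $(1,2,1)$, we have $\Xi=\Psi(-X_1X_3^{-1})$ and
\[
x_1=X_1+X_3,\quad x_2=X_2,\quad \xi_1=X_1^{-1},\quad \xi_2=X_2^{-1}(1+q^{-1}X_1X_3^{-1}).
\]
The matrix $\bR$ is a product of $24$ cyclic dilogarithms and $\bK$, and $\RK$ acts on $\CC^{N^3}\otimes\CC^{N^3}$.

\appendix

\section{Quantum Dilogarithm}

In the first three formulas we omit the label $i$. We have
\[
\Psi(y)=\sum_{n\ge0}\frac{y^n}{(q;q)_n}=\exp\sum_{n\ge1}\frac{y^n}{n(1-q^n)},\qquad
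\Psi(y)^{-1}=\sum_{n\ge0}\frac{(-1)^nq^{\binom n2}y^n}{(q;q)_n}.
\]
The $q$-binomial theorem and the product formula give
\begin{align}
\Psi(u+w)&=\Psi(u)\Psi(w)&&\text{if } wu=q\,uw,\label{sum}\\
\Psi(y)\,w\,\Psi(y)^{-1}&=w\,(y;q)_c&&\text{if } yw=q^cwy,\ c\in\mathbb Z.\label{conj}
\end{align}
By comparing logarithms, we find at $q=\omega$ that
\begin{equation}\label{conjroot}
(y;\omega_i)_c=\frac{\varphi_i(\omega_i^cy)}{\varphi_i(y)}\,(1-y^{N_i})^{c/N_i}.
\end{equation}

\begin{lemma}\label{lem:grid}
Let a dual chain $w$ with labels $j'_m$ commute with a chain $u$ with labels $j_k$. Then
\[
\prod_{j'_m=j_k}\Psi(w_mu_k)=\prod_m\Psi\bigl(w_m\,u[j'_m]\bigr)=\prod_k\Psi\bigl(w[j_k]\,u_k\bigr).
\]
\end{lemma}

\begin{proof}
The factors indexed by $(m,k)$ and $(m',k')$ commute when $m<m'$ and $k>k'$. So the product can be read by rows or by columns. Apply~\eqref{sum} to each row or column.
\end{proof}

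\begin{lemma}\label{lem:comm}
Let $E,F,A,B$ be any operators satisfying~\eqref{rel}. Let $u$ be a chain and $w$ a dual chain, each commuting with them. Put $\Gamma=\prod_k\Psi(E_{j_k}u_k)$ and $H=\prod_m\Psi(F_{j'_m}w_m)$. Then
\begin{align*}
\Gamma\,(F_j+A_ju[j])&=(F_j+B_ju[j])\,\Gamma,\\
H\,(E_j+B_jw[j])&=(E_j+A_jw[j])\,H .
\end{align*}
\end{lemma}

\begin{proof}
From $[E_j^n,F_j]=(1-q_j^n)(B_jE_j^{n-1}-E_j^{n-1}A_j)$ we get, for $j_k=j$,
\[
[\Psi(E_ju_k),F_j]=u_kB_j\,\Psi(E_ju_k)-\Psi(E_ju_k)\,u_kA_j .
\]
The element $u_kB_j$ commutes with all the earlier factors of $\Gamma$, and $u_kA_j$ commutes with all the later ones. Summing over $k$ gives the first identity. The second follows by exchanging $E$ with $F$, $A$ with $B$, and $q_{ij}$ with $q_{ji}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:heis}}\label{app:heis}

Let $\mathsf M$ be the irreducible finite-dimensional module with highest weight $\rho$. We let $E_j,F_j,A_j,B_j$ act on it by~\eqref{rescale}, and work in $\mathsf M\otimes\widehat T$ over $\CC(q^{1/4})$. The operators
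\[
E'_j=F_jB_j^{-1},\qquad F'_j=A_j^{-1}E_j,\qquad A'_j=A_j^{-1},\qquad B'_j=B_j^{-1}
\]
also satisfy~\eqref{rel}. Let $v_{\ell+1}$ be a lowest weight vector, and put $v_k=E_{i_k}^{m_k}v_{k+1}\neq0$ with $m_k$ maximal. These are extremal vectors, $F_{i_k}v_{k+1}=0$, and $v_1$ is a highest weight vector. Let $\Xi_k$ be the part of $\Xi$ that involves only $X_k,\dots,X_\ell$, and set
\[
\Gamma_k=\prod_{m\ge k}\Psi(E_{i_m}X_m),\qquad
\Gamma'_k=\prod_{m\ge k}\Psi(-E'_{i_m}X_m^{-1}).
\]
We claim that
\begin{equation}\label{twist}
\Gamma'_k\,\Xi_k\,\Gamma_k\,(v_{\ell+1}\otimes1)\in v_k\otimes\widehat T .
\end{equation}

We use descending induction on $k$. Write $X=X_k$ and $\bar x=\sum_{m>k,\,i_m=i_k}X_m^{-1}$, and omit the label $i_k$. By~\eqref{sum} we have $\Xi_k=\Psi(-X\bar x)\,\Xi_{k+1}$, and $X$ commutes with $\Xi_{k+1}$. Hence
\[
\Gamma'_k\Xi_k\Gamma_k=\Psi(-E'X^{-1})\;\Omega\;\Gamma'_{k+1}\Xi_{k+1}\Gamma_{k+1},
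\]
where
\[
\Omega=\Gamma'_{k+1}\,\Psi(-X\bar x)\Psi(XE)\,(\Gamma'_{k+1})^{-1}.
\]
Apply Lemma~\ref{lem:comm} to the primed operators and the chain $(-X_m^{-1})_{m>k}$. Multiply the result on the left by $XA$, which commutes with $\Gamma'_{k+1}$. We get
\[
\Gamma'_{k+1}(XE-X\bar x)=(XE-XAB^{-1}\bar x)\,\Gamma'_{k+1}.
\]
Using~\eqref{sum} on both sides, we obtain $\Omega=\Psi(XE)\,\Psi(-XAB^{-1}\bar x)$. The second factor preserves $v_{k+1}\otimes\widehat T$. So it remains to show that
\[
\Psi(-E'X^{-1})\,\Psi(EX)\,v_{k+1}\in v_k\otimes T .
\]
Write $\Psi(EX)v_{k+1}=\sum_{n=0}^{m_k}u_nX^{m_k-n}$, so that $u_0$ is proportional to $v_k$. Let $a$ be the eigenvalue of $A$ on $v_{k+1}$. By Lemma~\ref{lem:comm}, the operator $F+(B-a)X$ annihilates this sum. Comparing coefficients, we get $Bu_0=au_0$ and $Fu_{n-1}=a(1-q^n)u_n$. Hence $u_n=q^{\binom n2}E'^{\,n}u_0/(q;q)_n$. The sum is therefore $\Psi(-E'X^{-1})^{-1}u_0X^{m_k}$, and \eqref{twist} follows.

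By~\eqref{twist}, all the weights occurring in $\Gamma_k(v_{\ell+1}\otimes1)$ are at most the weight of $v_k$. Moreover, the weight of $v_{k+1}$ is the lowest in its $\alpha_{i_k}$-string. Hence the $v_k$-component of $\Gamma_k(v_{\ell+1}\otimes1)$ comes only from the $v_{k+1}$-component of $\Gamma_{k+1}(v_{\ell+1}\otimes1)$. By induction, the $v_1$-component of $\mathbf u=\Gamma_1(v_{\ell+1}\otimes1)$ is a nonzero monomial $Y$. Expanding $(\Gamma'_1)^{-1}$ in~\eqref{twist}, we find
\[
\mathbf u=v_1\otimes Y+\sum_j\frac{z_j^{-1}}{1-q_j}\,F_jv_1\otimes\xi_jY+(\text{lower weights}).
\]
Since $\mathbf u$ has polynomial coefficients and $F_jv_1\ne0$, each $\xi_j$ is a Laurent polynomial.

Finally, Lemma~\ref{lem:comm} gives $(F_i+B_ix_i)\mathbf u=a_i\,\mathbf u\,x_i$, where $a_i$ is the eigenvalue of $A_i$ on $v_{\ell+1}$. The $v_1$-component of this equation is $z_ix_iY=a_iYx_i$. With its help, the $F_jv_1$-component becomes
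\[
\delta_{ij}(1-q_j)\,Y+z_iz_j^{-1}\,(q_{ji}x_i\xi_j-\xi_jx_i)\,Y=0 .
\]
This is~\eqref{heis}. \qed

\section{Proof of Proposition~\ref{prop:ybe}}\label{app:ybe}

Lemma~\ref{lem:comm}, applied to the two expressions in~\eqref{twoforms}, gives
\begin{align*}
\Theta\,(F_j\otimes1+A_j\otimes F_j)&=\Delta(F_j)\,\Theta,\\
\Theta\,(1\otimes E_j+E_j\otimes B_j)&=\Delta(E_j)\,\Theta .
\end{align*}
The expressions in parentheses are the conjugates of $\Delta^{\mathrm{op}}F_j$ and $\Delta^{\mathrm{op}}E_j$ by $\cK$. This proves the first claim.

Put $\widetilde P_m=GP_mG^{-1}$. For a family $f=(f_j)$ of operators on the second and third factors, write $\Theta(f)=\prod_m\Psi(\widetilde P_m\otimes f_{j'_m})$. The sequence $(M_k\otimes1)_k$, followed by $(B_{j_k}\otimes M_k)_k$, is a chain with sums $\Delta F_j$. We also have $\cK(E_j\otimes1)\cK^{-1}=E_j\otimes B_j$. So Lemma~\ref{lem:grid} gives
\[
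\cR_{12}\cR_{13}=\Theta(\Delta F)\,\cK_{12}\cK_{13},\qquad
\cR_{13}\cR_{12}=\Theta(\Delta^{\mathrm{op}}F)\,\cK_{12}\cK_{13},
\]
the second by the same argument with the last two factors exchanged. The operator $\cR_{23}$ preserves the total degree, so it commutes with $\cK_{12}\cK_{13}$. By the first claim, $\cR_{23}\Theta(\Delta^{\mathrm{op}}F)=\Theta(\Delta F)\cR_{23}$. This proves~\eqref{ybe}. \qed

\section{Proof of Proposition~\ref{prop:frob}}\label{app:frob}

(i) Let $s$ be a formal variable and let $a\in T$ be homogeneous. By~\eqref{sum} and the series for $\Psi^{-1}$,
\[
\Psi_j\bigl(q_j^{-1}sP[j]\bigr)\,a=\Psi_j\bigl(q^{-\langle\alpha_j,|a|\rangle}s\bar x_j\bigr)^{-1}\,a\;\Psi_j(s\bar x_j).
\]
Factorize both dilogarithms by~\eqref{sum}. The right-hand side is then obtained from $a$ by successive maps of the form
\[
b\mapsto\Psi_j(q_j^{c}sX_k^{-1})^{-1}\,b\,\Psi_j(sX_k^{-1}),\qquad i_k=j,\ c\in\mathbb Z .
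\]
Such a map sends a monomial $b$ to $b\,(sX_k^{-1};q_j)_{c'}^{-1}$ for an integer $c'$, and this series has coefficients in $\Lambda$. So the divided powers of $P[j]$ preserve $T_\Lambda$. By~\eqref{conj}, $G^{\pm1}$ preserves $\widehat T_\Lambda$. Hence $E_j^{(n)}$ preserves $T\cap\widehat T_\Lambda=T_\Lambda$. The claim for $\cR$ follows from the first expression in~\eqref{twoforms}.

In each degree, $\cA_\Lambda$ is a direct summand of the free $\Lambda$-module of polynomials in the $X_k$. So $\cA_\omega$ has the same character as $\cA_q$, and $\cR$ preserves $\cA_\Lambda^{\otimes2}$. By~\eqref{taylor}, $\cA_\Lambda$ is the graded dual of the $\Lambda$-algebra generated by the $E_j^{(n)}$.

(ii) For $0<r<N_j$, the operator $E_j^{(r)}$ lies in $\cW_\omega$ and kills $1$. So it kills $C$, and the Leibniz rule for $D_j$ follows from~\eqref{leibniz}. At $q=\omega$ we also have $E_j^{(mN_j+r)}=E_j^{(r)}D_j^m/m!$ for $0\le r<N_j$. It remains to show that $C_0\subset\cA_\omega$ and that $D_j=e_j$ on $C_0$.

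Give $C$ the Poisson bracket $\{a,b\}=[\tilde a,\tilde b]/(q/\omega-1)|_{q=\omega}$, where tildes denote lifts to $T_\Lambda$. The subalgebra $\cA_\omega\cap C$ is closed under this bracket, because its elements have lifts in $\cA_\Lambda$. It contains $x_j^*=x_j^{N_j}=\sum_{i_k=j}t_k$. By~\eqref{leibniz}, $D_jx_i^*=-\delta_{ij}$.

Let $a,b\in C$ be homogeneous, with $D_ja,D_jb\in C$. In the expansion~\eqref{leibniz} of $E_j^{(N_j)}[\tilde a,\tilde b]$, the terms with $0<r<N_j$ vanish to second order at $q=\omega$. The remaining terms give
\begin{multline}\label{poisson}
D_j\{a,b\}=\{D_ja,b\}+\{a,D_jb\}\\
+\langle N_j\alpha_j,|a|\rangle\,a\,D_jb-\langle N_j\alpha_j,|b|\rangle\,b\,D_ja .
\end{multline}

Now repeat the construction for the root system with simple roots $N_j\alpha_j$, using the restriction of $\langle\ ,\ \rangle$, and specialize at $q=1$. The torus becomes $C$, with the same Poisson bracket, and the generators become the $x_j^*$. The first divided powers specialize to the generators $e_j$ of the enveloping algebra of $\mathfrak n$. By the duality in (i) and by~\eqref{taylor}, the specialized algebra is $C_0$, with the stated action of the $e_j$. These operators satisfy $e_jx_i^*=-\delta_{ij}$ and~\eqref{poisson}, by the same computation.

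Moreover, $C_0$ is generated by the $x_j^*$ as a Poisson algebra. Indeed, it is generated as an algebra by the dual PBW root vectors. Up to units at $q=1$, these are obtained from the simple ones by repeatedly taking $q$-commutators and dividing by $q-1$ (see~\cite[\S4]{BKM}). Hence $C_0\subset\cA_\omega\cap C$. By the Leibniz rule and~\eqref{poisson}, $D_j$ and $e_j$ agree on $C_0$.

(iii) Let $\mathcal N$ be the kernel of $C_0\otimes\St\to\cA_\omega$. It is graded, and it is stable under the $E_j^{(n)}$ acting by~\eqref{leibniz}. Suppose that $\sum_rf_r\otimes b_r\in\mathcal N$, where the $b_r$ are independent homogeneous vectors and all $f_r\ne0$. Let $b_1$ have the least total degree. By~\eqref{taylor}, there is a combination $u$ of products of the $E_j^{(n)}$, of degree $-|b_1|$, with $\ct(ub_r)=\delta_{r1}$. Applying $u$ and then $1\otimes\ct$, we get $f_1$. So $(1\otimes\ct)\mathcal N$ is a nonzero graded subspace of $C_0$.

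The module $\St$ has no vector of degree $N_j\alpha_j$, so $\ct D_j=0$ on $\St$. Hence $(1\otimes\ct)\mathcal N$ is stable under all the $e_j$, and therefore it contains $1$. This forces $1\otimes1\in\mathcal N$, which is absurd. So $\mathcal N=0$.

For the Steinberg weight, $\lambda+\rho$ is the half-sum of the positive roots $N_\beta\beta$. By Weyl's character and denominator formulas, the character of $\St$ is $\prod_{\beta>0}(1-e^{N_\beta\beta})/(1-e^\beta)$. Thus $C_0\otimes\St$ and $\cA_\omega$ have the same character, and the first map is bijective.

Since $C$ lies in the fraction field of $C_0$, the map $C\otimes\St\to T_\omega$ is injective. Both sides are free $C$-modules of rank $\prod_{\beta>0}N_\beta$, so its determinant $\delta\in C$ is nonzero. By the Leibniz rule, $D_j$ acts on $C$ as the vector field $e_j$, and the map intertwines the actions of $D_j$ on the two sides. Hence $e_j\delta\in C\delta$, and the ideal $C\delta$ is stable under $\mathfrak n$. The vector fields of $\mathfrak n$ span the tangent space at every point of $(\CC^\times)^\ell\subset U$. If $\delta$ vanished at a point, then all its derivatives would vanish there, and $\delta$ would be zero. So $\delta$ is a unit, and the second map is bijective. \qed

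\end{document}
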